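\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bc}{\mathbf c}
\newcommand{\one}{\mathbf 1}

\title[Nearly Gorenstein semigroup rings beyond four generators]
{Betti sequences of nearly Gorenstein numerical semigroup rings beyond four generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that nearly Gorenstein numerical semigroup rings of embedding
dimension \(e\) have finitely many total Betti sequences if \(e\le5\), and
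infinitely many if \(e\ge8\).  For \(e\le5\) we show more generally that the
Betti numbers of any numerical semigroup ring are bounded in terms of its
type, and the type in terms of the colength of the canonical trace.  For each
\(e\ge8\) we construct symmetric semigroups with arbitrarily many minimal
relations.  We also construct almost symmetric semigroups, and nearly
Gorenstein ones that are not almost symmetric, of arbitrarily large type.
Thus Bresinsky's problem has an affirmative answer for five generators and a
negative answer in general, and the boundedness questions of Moscariello and
Stamate have negative answers.  The cases \(e=6,7\) remain open.
\end{abstract}

\maketitle

\section{Introduction}

Let \(S\) be a numerical semigroup with minimal generators
\(n_1,\ldots,n_e\).  For a field \(\Bbbk\), present its ring as
\[
R=\Bbbk[\mathsf z^{n_1},\ldots,\mathsf z^{n_e}]\cong P/I_S,
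\qquad P=\Bbbk[x_1,\ldots,x_e],\qquad \deg x_i=n_i.
\]
Among the total Betti numbers \(\beta_i^P(R)\) are the number of minimal
relations \(\rho=\beta_1^P(R)\) and the type \(\tau=\beta_{e-1}^P(R)\).
Zhang \cite[Theorem~1]{Zhang} proved that if \(e=4\) and \(S\) is nearly
Gorenstein but not almost symmetric, then the Betti sequence is
\[
(1,4,5,2),\quad(1,5,6,2),\quad\text{or}\quad(1,6,8,3).
\]
Together with the almost symmetric case \cite{Br75,Eto,HW}, this shows that
four-generated nearly Gorenstein semigroups have finitely many Betti
sequences.  We investigate for which \(e\) this finiteness persists.

Some hypothesis on \(S\) is necessary, since \(\rho\) is unbounded already for
\(e=4\) \cite{BrPrime}.  Bresinsky's problem, which goes back to \cite{Br75},
asks whether \(\rho\) is bounded in terms of \(e\) when \(S\) is symmetric.
Moscariello asked the same about \(\tau\) when \(S\) is almost symmetric
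\cite{Mo16}.  Stamate's question concerns the Betti numbers of almost
symmetric and nearly Gorenstein semigroups \cite[Question~3.7]{Stamate}; see
also \cite[Question~4.1]{MS21}.  All three are listed as open in the 2026
revision of the survey \cite[\S\S4--5]{MoSa}, the first for every \(e\ge5\).

For five generators, Bresinsky obtained \(\rho\le13\) for symmetric semigroups
in which two generators have the same sum as two others \cite{Br79}.  The type
is at most \(473\) in the almost symmetric case \cite{Mo23}, and at most
\(40\) in the remaining nearly Gorenstein case \cite{MS5}.  These two results
do not bound \(\rho\), because an estimate of \(\rho\) in terms of \(\tau\)
was available only for \(e\le4\).  There Bresinsky's inequality
\(\rho\le9\tau+4\) \cite{Br88} has been improved by Chomicz to
\(\rho\le4\tau+5\) \cite{Chomicz}.

Our upper bounds come from arithmetic progressions.  If the type is bounded
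and there are very many Betti degrees, then some of them form a progression
along which the relevant factorizations vary linearly.  Five generators leave
too little room for this.  Our examples come from the cone over the Segre
embedding of \(\mathbb P^1\times\mathbb P^1\times\mathbb P^1\) in
\(\mathbb P^7\).  We cut out a monomial curve by three divisors whose ideals
need many generators, choosing their classes so that almost no cohomology
obstructs the Gorenstein property.

Write \(\res(S)\) for the colength in \(R\) of the trace of the canonical
module.  Thus \(S\) is symmetric exactly when \(\res(S)=0\), and nearly
Gorenstein exactly when \(\res(S)\le1\) \cite{HHS19,HHS21}.

\begin{theorem}[Main theorem]\label{thm:main}
Let \(\Bbbk\) be any field.
\begin{enumerate}
\item Every numerical semigroup of embedding dimension \(e\le5\) satisfies
\[
\sum_i\beta_i^P(R)\le2^{337}\tau^{10},
\qquad
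\tau\le\bigl(8\res(S)+8\bigr)^{50}.
\]
In particular, nearly Gorenstein semigroups with at most five generators have
only finitely many total Betti sequences.
\item For every \(e\ge8\) and every integer \(B\), there are numerical
semigroups of embedding dimension \(e\) that are, respectively,
\begin{enumerate}
\item symmetric, with \(\rho>B\);
\item almost symmetric, with \(\rho>B\) and \(\tau>B\);
\item nearly Gorenstein but not almost symmetric, with \(\rho>B\) and
\(\tau>B\).
\end{enumerate}
For \(e=8\) there is also one that is nearly Gorenstein but not almost
symmetric, with \(\tau=2\) and \(\rho>B\).
\end{enumerate}
\end{theorem}

For example, for each \(k\ge3\) the eight integers
\[
(k-1)^2(2k+1)+\varepsilon_1(k^2-k)+\varepsilon_2k^2+\varepsilon_3(k^2+k-1),
\qquad\varepsilon_i\in\{0,1\},
\]
generate a symmetric semigroup with at least \(k\) minimal relations.  This
family also gives a negative answer to the question in \cite[\S6]{MoSa} of
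whether the Betti numbers in a family of fixed embedding dimension are all
bounded or all unbounded.

Section~\ref{sec:five} proves (1), and Section~\ref{sec:eight} proves (2).
Appendix~\ref{app:examples} lists the first member of each family.  We do not
decide the cases \(e=6,7\).  The constants in (1) serve only to establish
finiteness: the earlier bounds quoted above are much sharper where they apply.

\section{Preliminaries}\label{sec:prelim}

Put \(\N=\Z_{\ge0}\).  For \(\bu\in\Z^e\), let \(\deg\bu=\sum u_in_i\), and
let \(|\bu|\) be the vector of absolute values.  Vectors are compared
coordinatewise.  A \emph{factorization} of \(s\) is a vector \(\bu\in\N^e\) of
degree \(s\).  For \(A\subseteq[e]=\{1,\ldots,e\}\), put
\(n_A=\sum_{i\in A}n_i\).  We disregard the trivial case \(e=1\).

Let \(F=\max(\Z\setminus S)\).  The set \(\PF(S)\) consists of the integers
\(f\notin S\) with \(f+n_i\in S\) for all \(i\), and it has \(\tau\) elements.
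By adding generators to a nonmember for as long as the result stays outside
\(S\), one sees that
\begin{equation}\label{eq:certificate}
y\notin S\quad\Longleftrightarrow\quad
f-y\in S\text{ for some }f\in\PF(S).
\end{equation}
Put \(K=\{y\in\Z:F-y\notin S\}\) and \(S-K=\{y\in\Z:y+K\subseteq S\}\).  The
canonical trace corresponds to the ideal \(K+(S-K)\) of \(S\), and \(\res(S)\)
is the number of elements of \(S\) outside this ideal \cite{HHS21}.  We will
recognize our examples by the following criterion
\cite[Proposition~1.1]{MS21}.

\begin{lemma}[Moscariello--Strazzanti]\label{lem:NG}
The semigroup \(S\) is nearly Gorenstein if and only if each minimal generator
\(n\) admits \(f_n\in\PF(S)\) with \(n+f_n-f\in S\) for all \(f\in\PF(S)\).
It is almost symmetric if and only if \(f_n=F\) works for every \(n\), or
equivalently, \(\PF(S)\setminus\{F\}\) is stable under \(f\mapsto F-f\).
\end{lemma}

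For \(y\in\Z\), consider the simplicial complex
\(\Delta_y=\{A\subseteq[e]:y-n_A\in S\}\).  Its augmented chain complex is the
degree-\(y\) part of the Koszul complex of \(x_1,\ldots,x_e\) on \(R\).  This
gives the formula of Campillo and Mariju\'an \cite{CM},
\begin{equation}\label{eq:Tor}
\operatorname{Tor}_i^P(R,\Bbbk)_y\cong\widetilde H_{i-1}(\Delta_y;\Bbbk).
\end{equation}

Our progressions are supplied by the familiar congruence argument for finding
collinear lattice points in a convex set.

\begin{lemma}[Progressions of factorizations]\label{lem:progression}
Let \(M,m\ge1\), let \(\ell_1,\ldots,\ell_m\) be functions of the form
\(\ell_\nu(y)=\gamma_\nu\pm y\) with \(\gamma_\nu\in\Z\), and put
\[
X=\{y\in\Z:\ell_\nu(y)\in S\text{ for all }\nu\}.
\]
If \(|X|>(2M)^{em}\), there are integers \(y\) and \(w>0\) with the following
properties.
\begin{enumerate}
\item One has \(y+hw\in X\) for all integers \(h\) with \(|h|\le M\).
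\item For each \(\nu\) there are a factorization \(\bu\) of \(\ell_\nu(y)\)
and a vector \(\bc\in\Z^e\) of degree \(\pm w\) such that \(\bu\ge M|\bc|\).
\end{enumerate}
\end{lemma}

\begin{proof}
For each element of \(X\), choose factorizations of its \(m\) images.  There
are two elements \(y'<y''\) whose chosen factorizations are congruent modulo
\(2M\) in all \(em\) coordinates.  Put \(w=(y''-y')/2M\) and \(y=y'+Mw\).  If
\(\bu',\bu''\) are the factorizations of \(\ell_\nu(y'),\ell_\nu(y'')\), put
\(\bc=(\bu''-\bu')/2M\) and \(\bu=\bu'+M\bc\).  Then \(\bc\) is integral of
degree \(\pm w\), so \(w\) is an integer.  Since \(\bu\pm M\bc\ge0\), we have
\(\bu\ge M|\bc|\).  Hence \(\bu+h\bc\) is a factorization of
\(\ell_\nu(y+hw)\) for \(|h|\le M\).
\end{proof}

\section{The case of at most five generators}\label{sec:five}

Both bounds will follow from one obstruction.  Fix an integer \(r\ge0\) and a
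positive integer \(w\notin S\).  A \emph{step} is a vector in \(\Z^e\) of
degree \(\pm w\).  Since \(w\notin S\), every step has both a positive and a
negative entry.  Call a two-element set \(\{i,j\}\subseteq[e]\) \emph{tight}
if there is \(s\in S\) such that
\begin{enumerate}
\item[(a)] some factorization \(\bu\) of \(s\) satisfies
\(\bu\ge4(r+1)|\bc|\) for some step \(\bc\);
\item[(b)] every factorization \(\bv\) of \(s\) has \(v_i\le r\) and
\(v_j\le r\).
\end{enumerate}

\begin{lemma}[Tight pairs]\label{lem:tight}
If \(2\le e\le5\), then some pair is not tight.
\end{lemma}

\begin{proof}
Let \(L\) be the set of indices \(l\) for which some step has its only
positive entry in position \(l\).  For \(l\in L\), choose such a step
\(\bc^l\) whose positive entry \(\gamma_l\) is as small as possible.  If the
support of \(\bc^l\) is a pair \(\{l,l'\}\), draw an arrow \(l\to l'\).  In
that case the step \(-\bc^l\) shows that
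\begin{equation}\label{eq:arrow}
l'\in L,\qquad -c^l_{l'}\ge\gamma_{l'}.
\end{equation}
Call \(l\in L\) an \emph{end} if no arrow leaves it; then \(\bc^l\) has at
least three nonzero entries.  At most one arrow leaves each index.  Hence the
directed cycles are pairwise disjoint and contain no ends.  Each has at least
two vertices.

Let \(\{i,j\}\) be tight, with \(s,\bu,\bc\) as in the definition, and put
\(T=[e]\setminus\{i,j\}\).  Conditions (a) and (b) force \(c_i=c_j=0\).  Thus
\(e\ge4\), and \(\bc\) has two or three nonzero entries.  After a change of
sign it has exactly one positive entry, in a position \(l_0\in T\).

We claim that for every path \(l_0\to\cdots\to l_m\) with \(0\le m\le2\), the
support of \(\bc^{l_m}\) lies in \(T\).  Start from \((r+1)|\bc|\) and
subtract \((r+1)\bc^{l_0},\ldots,(r+1)\bc^{l_m}\) in turn.  The first
subtraction leaves a nonnegative vector by the minimality of \(\gamma_{l_0}\),
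and the later ones do so by \eqref{eq:arrow}.  The resulting vector \(\bv'\)
has entries at least \(r+1\) wherever \(\bc^{l_m}\) is negative.  The degree
has changed by a multiple of \(w\) of absolute value at most \(3(r+1)w\).
Consequently, for some integer \(h\) with \(|h|\le3(r+1)\), the vector
\[
\bv'+\bigl(\bu-(r+1)|\bc|+h\bc\bigr)
\]
has degree \(s\).  The term in parentheses is nonnegative by (a).  By (b),
all negative entries of \(\bc^{l_m}\) therefore have their positions in \(T\).
Also \(l_m\in T\), by the choice of \(l_0\) or by the same statement for the
shorter path.  This proves the claim.

Now follow the arrows from \(l_0\).  Since \(|T|\le3\), either we reach an end
\(l\), and \(T\) is the support of \(\bc^l\), or we find a cycle inside \(T\).

Suppose that all pairs are tight.  If \(e=4\), each of the six sets \(T\) must
be the vertex set of a cycle, contradicting disjointness.  If \(e=5\), let
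there be \(\alpha\) ends and \(\beta\) cycles, so \(\alpha+2\beta\le5\).  An
end accounts for at most one of the ten triples \(T\), and a cycle for at most
three.  This gives \(10\le\alpha+3\beta\le7\), a contradiction.
\end{proof}

To apply Lemma~\ref{lem:progression} to Betti degrees, we must describe
\(\Delta_y\) by membership conditions alone.  Formula~\eqref{eq:certificate}
does this for the nonfaces, at the cost of a power of \(\tau\).  The same use
of \eqref{eq:certificate}, for a missing edge, occurs in
\cite[\S3]{EMMNSW}.

\begin{proposition}[Betti numbers and type]\label{prop:betti}
If \(e\le5\), then \(\sum_i\beta_i^P(R)\le2^{337}\tau^{10}\).
\end{proposition}

\begin{proof}
Fix a complex \(\Delta\) on \([e]\) with nonzero reduced homology.  Its facets
form an antichain, as do its minimal nonfaces, so there are at most ten of
each.  Choose \(f_A\in\PF(S)\) for each minimal nonface \(A\).  Let \(X\) be
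the set of integers \(y\) such that
\[
y-n_G\in S\ \text{ for all facets }G,
\qquad
f_A+n_A-y\in S\ \text{ for all minimal nonfaces }A.
\]
By \eqref{eq:certificate}, \(\{y:\Delta_y=\Delta\}\) is the union of these
sets \(X\), of which there are at most \(\tau^{10}\).  There are at most
\(2^{32}\) complexes \(\Delta\), each with total homology of dimension at most
\(2^5\).  By \eqref{eq:Tor}, it suffices to prove
\(|X|\le8^{100}=2^{300}\).

Suppose otherwise, and take \(y,w\) from Lemma~\ref{lem:progression} with
\(M=4\).  Then \(w\notin S\).  Indeed, if \(w-n_l\in S\) for some \(l\), every
\(A\in\Delta_y\) would satisfy \(A\cup\{l\}\in\Delta_{y+w}\).  Both complexes
equal \(\Delta\), which would be a cone.

A factorization of \(y-n_G\) vanishes outside the facet \(G\), by maximality
of \(G\).  A factorization of \(f_A+n_A-y\) vanishes on the minimal nonface
\(A\).  Otherwise \(f_A+n_{A\setminus\{i\}}-y\in S\) for some \(i\in A\), and
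adding \(y-n_{A\setminus\{i\}}\in S\) would give \(f_A\in S\).  Hence, with
\(r=0\), a pair is tight whenever it misses a facet or lies in a minimal
nonface.  Lemma~\ref{lem:tight} gives a pair \(\{i,j\}\) that meets every
facet and lies in no minimal nonface.

Let \(A\) be a face disjoint from \(\{i,j\}\).  At least one of
\(A\cup\{i\}\) and \(A\cup\{j\}\) is a face.  If both are, then so is
\(A\cup\{i,j\}\), since a minimal nonface inside it would contain \(i\) and
\(j\).  Thus \(\{C\subseteq\{i,j\}:A\cup C\in\Delta\}\) is a point or an edge,
and its augmented chain complex is exact.  Filter the augmented chain complex
of \(\Delta\) by the number of vertices outside \(\{i,j\}\).  The graded
pieces are direct sums of shifts of these exact complexes.  So \(\Delta\) is
acyclic, a contradiction.
\end{proof}

For the type, the membership conditions come from the canonical trace.
Statement~\eqref{eq:complementary} below extends the complementarity of zeros
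in row-factorization matrices \cite{Mo16}, \cite[Lemma~2.3]{MS21}.

\begin{proposition}[Type and residue]\label{prop:type}
If \(e\le5\) and \(r=\res(S)\), then \(\tau\le(8r+8)^{50}\).
\end{proposition}

\begin{proof}
One of \(0,n_i,\ldots,rn_i\) lies in the ideal \(K+(S-K)\), so \(rn_i\) does.
Write \(rn_i=(F-g_i)+z_i\) with \(g_i\notin S\) and \(z_i+K\subseteq S\).  For
\(f\in\PF(S)\) we have \(F-f\in K\), and hence \(rn_i+g_i-f\in S\).  Thus
\(\PF(S)\) is contained in
\[
X=\{y\in\Z:y+n_i\in S\text{ and }rn_i+g_i-y\in S\text{ for all }i\}.
\]
Let \(y\in X\), let \(\bv\) be a factorization of \(y+n_j\), and let \(\bv'\)
be one of \(rn_i+g_i-y\).  Their sum has degree \(g_i+rn_i+n_j\).  Writing
\(\mathbf e_i\) for the unit vectors, we deduce from \(g_i\notin S\) that
\begin{equation}\label{eq:complementary}
\bv+\bv'\not\ge r\mathbf e_i+\mathbf e_j.
\end{equation}
The case of equal indices shows that always \(v_j\le r\) and \(v'_i\le r\).

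Suppose \(|X|>(8r+8)^{50}\), and take \(y,w\) from
Lemma~\ref{lem:progression} with \(M=4(r+1)\).  If \(w-n_j\in S\) for some
\(j\), then \((y+n_j)+(r+1)w\) has a factorization whose \(j\)th entry exceeds
\(r\).  This is impossible, since \(y+(r+1)w\in X\).  Hence \(w\notin S\).

Let \(i\ne j\).  By \eqref{eq:complementary}, either every factorization
\(\bv\) of \(y+n_j\) has \(v_i\le r\), or every factorization \(\bv'\) of
\(rn_i+g_i-y\) has \(v'_j=0\).  In either case the integer in question shows
that \(\{i,j\}\) is tight.  This contradicts Lemma~\ref{lem:tight}.
\end{proof}

\section{The case of at least eight generators}\label{sec:eight}

Fix \(k\ge3\), and choose \((p,u,v)\) from one of the rows below.  The last
two columns record what will be proved.
\[
\begin{array}{c|ccc|l|c}
\text{family}&p&u&v&\text{property}&\tau\\ \hline
\mathrm A&k&k-1&k-2&\text{symmetric}&1\\
\mathrm B&k&k-1&k-1&\text{nearly Gorenstein, not almost symmetric}&2\\
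\mathrm C&k&k&k-2&\text{nearly Gorenstein, not almost symmetric}&k+1\\
\mathrm D&k-1&k&k-2&\text{almost symmetric}&2k-1
\end{array}
\]
Put
\[
a=k^2+k-1,\qquad b=pk,\qquad c=p(k-1),\qquad N=ua+vc,
\]
and let
\[
S=\langle N+ia+jb+lc:\ i,j,l\in\{0,1\}\rangle.
\]
Since \(\gcd(b,c)=p\) and \(a\equiv\pm1\pmod p\), this is a numerical
semigroup.  Moreover
\begin{equation}\label{eq:sizes}
0<c<b<a,\qquad a\ne b+c,\qquad N\ge2a+(k-2)c>a+b+c.
\end{equation}
The eight generators are therefore distinct and lie in \([N,2N)\), so they are
minimal.

\subsection{The Segre cone and the number of relations}

Give \(\Bbbk[X_0,X_1,Y_0,Y_1,Z_0,Z_1]\) the \(\Z^3\)-grading by degree in each
of the three pairs of variables, and put \(\one=(1,1,1)\).  Let \(Q\) be the
subring spanned by the monomials of multidegree \(h\one\), \(h\ge0\).  We call
\(h\) the \emph{level} of such a monomial.  Assign weights by
\[
\wt(X_0,X_1,Y_0,Y_1,Z_0,Z_1)=(N,\,N+a,\,0,\,b,\,0,\,c).
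\]
The eight generators \(X_iY_jZ_l\) of \(Q\) have the generators of \(S\) as
their weights.  Thus \(\mu\mapsto\mathsf z^{\wt\mu}\) maps \(Q\) onto \(R\).
The binomials
\begin{align*}
\psi_1&=X_1^pY_0^kZ_0-X_0^pY_1^kZ_1,\\
\psi_2&=Y_0^{k-1}Z_1^k-Y_1^{k-1}Z_0^k,\\
\psi_3&=X_0^{u+1}Y_0Z_0^{v+1}-X_1^uZ_1^v
\end{align*}
are homogeneous for the weight, with respective weights
\[
w_1=p(N+a),\qquad w_2=kc=(k-1)b,\qquad w_3=(u+1)N.
\]
Both terms of \(\psi_i\) have multidegree in \(\delta_i+\Z\one\), where
\[
\delta_1=(p,k,1),\qquad\delta_2=(0,k-1,k),\qquad\delta_3=(u,0,v).
\]

Let \(\Gamma\) be the group of Laurent monomials with multidegree in
\(\Z\one\).  Identify it with \(\Z^4\) by recording the level and the
exponents of \(X_1,Y_1,Z_1\).  Then \(\wt(h;x,y,z)=hN+xa+yb+zc\).  The ratios
of the two monomials in \(\psi_1,\psi_2,\psi_3\) are
\[
\lambda_1=(0;p,-k,-1),\qquad\lambda_2=(0;0,1-k,k),\qquad
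\lambda_3=(1;-u,0,-v).
\]

\begin{lemma}[The relation lattice]\label{lem:lattice}
The vectors \(\lambda_1,\lambda_2,\lambda_3\) form a basis of the kernel of
the surjection \(\wt:\Gamma\to\Z\).  A monomial of \(Q\) of level less than
\(u\) shares its weight with no other monomial of \(Q\).
\end{lemma}

\begin{proof}
The three vectors are independent and have weight zero.  Given
\((h;x,y,z)\) of weight zero, subtract a multiple of \(\lambda_3\) to make
\(h=0\).  Then \(p\mid x\), so subtracting a multiple of \(\lambda_1\) makes
\(x=0\).  What remains satisfies \(yk+z(k-1)=0\) and is a multiple of
\(\lambda_2\).

Now take two monomials of \(Q\) of equal weight, the smaller of whose levels
is less than \(u\).  Their ratio, in a suitable order, is
\((\eta;x,y,z)=\alpha\lambda_1+\beta\lambda_2+\eta\lambda_3\), where
\(\eta\ge0\), and \(\alpha\ge0\) if \(\eta=0\).  The three integers
\[
x=\alpha p-\eta u,\qquad y=-\alpha k-\beta(k-1),\qquad
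z=-\alpha+\beta k-\eta v
\]
lie strictly between \(-u\) and \(u+\eta\).  If \(\alpha\ge1\), then
\(z>-u\ge-k\) forces \(\beta\ge0\).  This gives \(y\le-k\le-u\), which is
impossible.  Thus \(\alpha\le0\), and \(x>-u\) forces \(\eta=0\), hence
\(\alpha=0\).  Finally \(|z|<u\le k\) gives \(\beta=0\).
\end{proof}

\begin{proposition}[Many relations]\label{prop:relations}
In each of the four families, \(\rho\ge u+1\ge k\).
\end{proposition}

\begin{proof}
Number the variables of \(P\) so that \(x_1,x_2\) correspond to
\(X_1Y_0Z_1\) and \(X_1Y_1Z_1\).  Let \(J\subseteq\Bbbk[x_1,x_2]\) be the
image of \(I_S\) when the other variables are set to zero.

A monomial of ordinary degree \(u\) in \(x_1,x_2\) maps to a multiple of
\(X_1^uZ_1^v\) in \(Q\).  By \(\psi_3\), it has the same weight as a monomial
of \(Q\) divisible by \(X_0\).  Any lift of the latter monomial to \(P\)
involves a variable other than \(x_1,x_2\).  Hence
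\((x_1,x_2)^u\subseteq J\).

A monomial of \(Q\) involving neither \(X_0\) nor \(Z_0\) is a product of the
eight generators in only one way.  By Lemma~\ref{lem:lattice}, a monomial of
ordinary degree less than \(u\) in \(x_1,x_2\) is therefore the only monomial
of \(P\) of its weighted degree, so it occurs in no element of \(I_S\).  Thus
\(J=(x_1,x_2)^u\), which needs \(u+1\) generators.
\end{proof}

\subsection{The Koszul complex and the gaps}

We next locate the integers outside \(S\).  Put
\[
\Theta=w_1+w_2+w_3-(2N+a+b+c)=(p+u-1)N+(p-1)a+(k-1)c-b.
\]
In families C and D, also put
\[
\xi_j=(k-1)N-a+jb,\qquad\Xi=\{\xi_0,\ldots,\xi_{k-2}\}.
\]
Define two finite sets as follows.
\[
\begin{array}{c|cccc}
&\mathrm A&\mathrm B&\mathrm C&\mathrm D\\ \hline
\Phi&\{\Theta\}&\{\Theta,\Theta-c\}&\{\Theta-N,\Theta-N-a\}&\{\Theta\}\\
E&\varnothing&\varnothing&\Xi&\Xi\cup(\Theta-\Xi)
\end{array}
\]

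\begin{proposition}[Locating the gaps]\label{prop:gaps}
One has \(\Phi\cap S=\varnothing\).  Every integer outside \(S\) belongs to
\(E\) or has the form \(\varphi-s\) with \(\varphi\in\Phi\) and \(s\in S\).
\end{proposition}

\begin{proof}
Let \(W\) be \(\operatorname{Spec}Q\) with its vertex removed.  It is a
\(\mathbb G_m\)-bundle over \((\mathbb P^1)^3\), and the quotient of
\((\mathbb A^2\setminus0)^3\) by a two-dimensional torus.  For
\(\delta\in\Z^3\), let \(\mathcal L(\delta)\) be the pullback of
\(\mathcal O(\delta)\) to \(W\).  Then
\[
H^j(W,\mathcal L(\delta))
=\bigoplus_{h\in\Z}H^j\bigl((\mathbb P^1)^3,\mathcal O(\delta+h\one)\bigr).
\]
We compute this by the K\"unneth formula, as is usual for Segre products
\cite{GW}.  A basis consists of the Laurent monomials with multidegree in
\(\delta+\Z\one\) in which exactly \(j\) pairs of variables have both
exponents negative, and all other exponents are nonnegative.  In particular,
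\begin{itemize}
\item \(H^1(W,\mathcal L(-\delta))=0\) if the two largest entries of
\(\delta\) differ by at most one;
\item \(H^2(W,\mathcal L(-\delta))=0\) if the two smallest entries of
\(\delta\) differ by at most one.
\end{itemize}

\emph{The zero scheme.}
Regard \(\psi_i\) as a section of \(\mathcal L(\delta_i)\).  Consider a common
zero of the \(\psi_i\) in \((\mathbb A^2\setminus0)^3\), over an algebraic
closure of \(\Bbbk\).  If a \(Y\)- or \(Z\)-coordinate vanishes, then
\(\psi_2=0\) gives \(Y_0=Z_0=0\) or \(Y_1=Z_1=0\).  In either case
\(\psi_1=\psi_3=0\) gives \(X_0=X_1=0\), which is excluded.  So those four
coordinates are nonzero, and \(\psi_1=0\) then shows that \(X_0X_1\ne0\).

The common zero scheme \(C\subseteq W\) thus lies in the open torus
\(\operatorname{Spec}\Bbbk[\Gamma]\).  There the equations set the three
monomials \(\lambda_i\) equal to \(1\).  By Lemma~\ref{lem:lattice} they form
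a regular sequence, and \(C=\operatorname{Spec}\Bbbk[\mathsf z^{\pm1}]\).
Hence \(\mathcal O_C\) is resolved on \(W\) by the Koszul complex with terms
\[
\mathcal K_i=\bigoplus_{A\subseteq\{1,2,3\},\ |A|=i}
\mathcal L\Bigl(-\sum_{l\in A}\delta_l\Bigr).
\]
Increase weights by \(\sum_{l\in A}w_l\) in the summand indexed by \(A\), so
that the differentials preserve weight.  The \v Cech complex of the eight
monomial charts of \(W\) gives a weight-graded spectral sequence
\[
\mathsf E_1^{-i,j}=H^j(W,\mathcal K_i)
\ \Longrightarrow\ H^{j-i}(C,\mathcal O_C).
\]
Thus \(\Bbbk[\mathsf z^{\pm1}]\) has a graded filtration with factors
\(\mathsf E_\infty^{-i,i}\), \(0\le i\le3\).  The factor
\(\mathsf E_\infty^{0,0}\) is the image of \(H^0(W,\mathcal O_W)=Q\), namely
\(R\).  Every integer is a weight of exactly one of the four factors.  In
particular, an integer outside \(S\) is a weight of \(H^i(W,\mathcal K_i)\)
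for some \(i\in\{1,2,3\}\).

\emph{The weights for \(i=1\).}
The summands for \(\delta_1\) and \(\delta_2\) vanish, and so does the one for
\(\delta_3\) in families A and B.  In families C and D we have
\(\delta_3=(k,0,k-2)\), and the basis is
\[
X_0^{-1}X_1^{-1}Y_0^{k-2-j}Y_1^j,\qquad0\le j\le k-2.
\]
The shifted weights are \(w_3-2N-a+jb=\xi_j\).

\emph{The weights for \(i=2\).}
Here
\begin{gather*}
\delta_2+\delta_3=(u,k-1,k+v),\qquad
\delta_1+\delta_3=(p+u,k,v+1),\\
\delta_1+\delta_2=(p,2k-1,k+1).
\end{gather*}
Only the last vector contributes, and only in family D.  The basis is
\[
Y_0^{-(k-1-j)}Y_1^{-1-j}Z_0^{-1}Z_1^{-1},\qquad0\le j\le k-2,
\]
with shifted weights \(w_1+w_2-(j+1)b-c=\Theta-\xi_j\).  The weights for
\(i=1,2\) therefore make up \(E\).

\emph{The weights for \(i=3\).}
The basis elements are \((X_0X_1Y_0Y_1Z_0Z_1\mu)^{-1}\), of shifted weight
\(\Theta-\wt\mu\).  Here \(\mu\) runs over the ordinary monomials whose
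multidegree is congruent modulo \(\Z\one\) to
\[
\delta_1+\delta_2+\delta_3=(p+u,\,2k-1,\,k+1+v).
\]
These are the products of a monomial of \(Q\) with \(\mu_0\), where
\(\mu_0=1\) in families A and D, \(\mu_0\in\{Z_0,Z_1\}\) in family B, and
\(\mu_0\in\{X_0,X_1\}\) in family C.  The numbers \(\Theta-\wt\mu_0\) form
\(\Phi\).  This proves the second assertion.

\emph{The classes with \(\mu=\mu_0\) survive.}
No differential enters \(\mathsf E^{-3,3}\).  The exponents of such a class
are all at least \(-2\), while every term of every \(\psi_i\) has an exponent
at least \(2\).  Hence \(d_1\) kills the class.  The target of \(d_3\) is
zero, because \(H^1(W,\mathcal O_W)=0\).

The target of \(d_2\) is a subquotient of \(H^2(W,\mathcal K_1)\).  In the
summands for \(\delta_1,\delta_2,\delta_3\), the pair with nonnegative
exponents is the \(Z\)-, \(X\)-, and \(Y\)-pair respectively, and it has
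degree at most \(k-3\).  The shifted weights are therefore at most
\[
(k-2)N+(k-1)a+(k-3)c,\quad(k-3)(N+a)+kc,\quad(k-1)N+(k-3)b,
\]
respectively.  By \eqref{eq:sizes}, all three numbers are at most
\(kN+(k-3)a\).  On the other hand, \(p+u-2\ge2k-3\ge k\) and \((k-1)c>b\), so
\[
\min\Phi\ge\Theta-N-a>kN+(k-3)a.
\]
Thus \(d_2\) also kills the class.  Every element of \(\Phi\) is consequently
a weight of \(\mathsf E_\infty^{-3,3}\), and so is not a weight of \(R\).
\end{proof}

\subsection{Determining the pseudo-Frobenius numbers}

Proposition~\ref{prop:gaps} does not say whether the elements of \(E\) are
gaps.  Explicit factorizations settle this and verify the nearly Gorenstein
condition at the same time.

\begin{proposition}\label{prop:PF}
One has \(\PF(S)=\Phi\cup E\).  Each family has the property and the type
stated in the table at the beginning of this section.
\end{proposition}

\begin{proof}
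For the generator \(n=\wt(X_iY_jZ_l)\), define \(f_n\in\Phi\) to be \(\Theta\)
in families A and D, \(\Theta-\wt Z_l\) in family B, and \(\Theta-\wt X_i\) in
family C.  For every \(\varphi\in\Phi\), the number \(n+f_n-\varphi\) is again
a generator of \(S\).  We claim that, for every generator \(n\),
\begin{equation}\label{eq:E-membership}
\xi+n\in S\quad\text{and}\quad n+f_n-\xi\in S\qquad(\xi\in E).
\end{equation}

Only families C and D are concerned.  The number \(\xi_j\) is the weight of
both of the following elements of \(\Gamma\):
\begin{equation}\label{eq:xi-monomials}
X_0^{-1}X_1^{k-1}Y_0^{k-2-j}Y_1^jZ_1^{k-2},
\qquad
X_0^kX_1^{-1}Y_0^{k-1-j}Y_1^jZ_0^{k-1}.
\end{equation}
Each generator of \(Q\) clears the denominator of one of them, so
\(\xi_j+n\in S\).  Similarly, \(\Theta-\xi_j=pN+(2k-2-j)b\) is the weight of
both
\[
X_1^pY_0^{j+1}Y_1^{k-2-j}Z_0^kZ_1^{-1},
\qquad
X_0^pY_0^jY_1^{k-1-j}Z_0^{-1}Z_1^k.
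\]
These have multidegree \((p,k-1,k-1)\).  In family D, multiply them by the
generator of \(Q\) of weight \(n\).  In family C, multiply only by its \(Y\)-
and \(Z\)-factors.  One of the two products is a monomial of \(Q\), and its
weight is \(n+f_n-\xi_j\).  This proves \eqref{eq:E-membership} for
\(\xi\in\Xi\).  In family D, replacing \(\xi\) by \(\Theta-\xi\) interchanges
the two conditions, so the claim follows.

In families C and D we also have
\begin{equation}\label{eq:E-sizes}
N<\min E,\qquad\max E<\xi_i+\xi_j<\min\Phi\qquad(0\le i,j\le k-2).
\end{equation}
Indeed, \(E\) lies between \((k-1)N-a\) and \((k-1)N+(2k-2)b\).  Since
\(N>ka\) and \(k\ge3\), the first two inequalities hold.  The last follows
from
\[
\Theta-\xi_i-\xi_j=(p-k+1)N+a+(2k-2-i-j)b.
\]

If some \(\xi\in E\) belonged to \(S\), then \(\xi-n\in S\) for some generator
\(n\).  By \eqref{eq:E-membership} we would get \(f_n\in S\), contrary to
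Proposition~\ref{prop:gaps}.  Hence \(E\subseteq\PF(S)\).  The same
proposition and \eqref{eq:E-sizes} give \(F=\max\Phi\).  The elements of
\(\Phi\) are gaps exceeding \(F-N\), so they too lie in \(\PF(S)\).  An
integer \(\varphi-s\) with \(\varphi\in\Phi\) and \(0\ne s\in S\) is not
pseudo-Frobenius.  Therefore \(\PF(S)=\Phi\cup E\).

By \eqref{eq:E-sizes}, the sets \(\Phi\) and \(E\) are disjoint, as are
\(\Xi\) and \(\Theta-\Xi\) in family D.  This gives the stated types.  By
Lemma~\ref{lem:NG}, all four families are nearly Gorenstein, and family D is
almost symmetric.  Family A has type one and is symmetric.  In families B and
C we have \(\Phi=\{F,F-d\}\) with \(0<d<N\).  All pseudo-Frobenius numbers
exceed \(N\), so \(d\notin\PF(S)\), and \(S\) is not almost symmetric.
\end{proof}

\subsection{Raising the embedding dimension}

Gluing handles the symmetric case, but a nonsymmetric gluing is never nearly
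Gorenstein \cite[\S3]{MS21}.  In families C and D we instead adjoin
pseudo-Frobenius numbers.

\begin{lemma}[Adjoining elements of \(\Xi\)]\label{lem:adjoin}
Let \(S\) belong to family C or D, let \(1\le t\le k-2\), and let \(\Xi'\)
consist of the \(t\) largest elements of \(\Xi\).  Then \(S'=S\cup\Xi'\) is a
numerical semigroup of embedding dimension \(8+t\).  Its type is at least
\(k-t\), and it has at least \(k/3\) minimal relations.  It is almost
symmetric in family D, and nearly Gorenstein but not almost symmetric in
family C.
\end{lemma}

\begin{proof}
First, \(\xi_i+\xi_j\in S\).  Otherwise \eqref{eq:certificate} would give
\(\xi_i+\xi_j+s\in\PF(S)\) for some \(s\in S\).  For \(s\ne0\) this sum lies
in \(S\), and \(s=0\) contradicts \eqref{eq:E-sizes}.  So any two nonzero
elements of \(S'\) have their sum in \(S\).  Thus \(S'\) is a semigroup in
which the elements of \(\Xi'\) are minimal generators.  The old generators are
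less than \(2N\) and remain minimal.

Since \(\Phi\cap S'=\varnothing\), Proposition~\ref{prop:gaps} gives
\(\PF(S')\subseteq\Phi\cup E\).  In family D, an element of \(\Theta-\Xi'\) is
not pseudo-Frobenius for \(S'\), because \(\Theta\notin S'\).  Put
\(\Xi''=\Xi\setminus\Xi'\).  We have seen that \(\Xi'+\Xi''\subseteq S\).
Adding an element of \(\Xi'\) to an element of \(\Phi\), or of
\(\Theta-\Xi''\) in family D, gives an integer greater than \(F\).  Hence
\[
\PF(S')=
\begin{cases}
\{F,F-a\}\cup\Xi''&\text{in family C},\\
\{F\}\cup\Xi''\cup(F-\Xi'')&\text{in family D}.
\end{cases}
\]
This gives the bound on the type, and almost symmetry in family D.

In family C, the elements \(f_n\) still satisfy Lemma~\ref{lem:NG} for the old
generators.  For a new generator \(\xi_i\) we may use \(F\), since
\(\xi_i+a=(k-1)N+ib\in S\) and \(\xi_i+F-\xi>F\) for \(\xi\in\Xi''\).  Thus
\(S'\) is nearly Gorenstein.  It is not almost symmetric, as
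\(a\notin\PF(S')\).

Define \(J\subseteq\Bbbk[x_1,x_2]\) from \(I_{S'}\) as in
Proposition~\ref{prop:relations}.  Here \(u=k\), so again
\((x_1,x_2)^k\subseteq J\).  Let \(s\) be the weight of a monomial of \(Q\) of
level at most \(k-2\).  We claim that no factorization of \(s\) in \(S'\) uses
a new generator \(\xi_i\).  Certainly \(s\ne\xi_i\).  Also
\(s-\xi_i\notin\Xi'\), since \(s<2(k-2)N<2\xi_0\).  If \(s-\xi_i\) were a
nonzero element of \(S\), then \eqref{eq:xi-monomials} would give a monomial
of \(Q\) of weight \(s\) and level at least \(k-1\).  This contradicts
Lemma~\ref{lem:lattice} and proves the claim.

As in Proposition~\ref{prop:relations}, it follows that
\(J\subseteq(x_1,x_2)^{k-1}\).  The vector space \(J/(x_1,x_2)^{k+1}\) is
therefore spanned by any generators of \(J\) and their products with \(x_1\)
and \(x_2\).  Its dimension is at least \(k+1\).  So \(J\), and hence
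\(I_{S'}\), needs at least \((k+1)/3\) generators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) consists of Propositions~\ref{prop:betti} and~\ref{prop:type}.  For
\(e=8\), part (2) follows from Propositions~\ref{prop:relations}
and~\ref{prop:PF} by taking \(k\) large.  For \(e>8\), statements (b) and (c)
follow from Lemma~\ref{lem:adjoin} with \(t=e-8\).

For (a) we use Watanabe's construction \cite{Wat}.  Let \(S\) be symmetric,
and choose an odd \(g\in S\) that is not a minimal generator.  The semigroup
\(\langle2n_1,\ldots,2n_e,g\rangle\) has embedding dimension \(e+1\), and its
ring is isomorphic to \(R[x]/(x^2-\mathsf z^g)\).  Its minimal resolution is
the tensor product of that of \(R\) with the Koszul complex on one element.
So the type remains one and \(\rho\) increases by one.  Iterating this from
family A reaches every \(e\ge8\).
\end{proof}

\appendix
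\section{The smallest examples}\label{app:examples}

For \(k=3\), the construction and Proposition~\ref{prop:PF} give the following
semigroups.
\[
\begin{array}{c|c|c}
\text{family}&S&\PF(S)\\ \hline
\mathrm A&\langle28,34,37,39,43,45,48,54\rangle&\{137\}\\
\mathrm B&\langle34,40,43,45,49,51,54,60\rangle&\{155,161\}\\
\mathrm C&\langle39,45,48,50,54,56,59,65\rangle&\{67,76,170,181\}\\
\mathrm D&\langle37,41,43,47,48,52,54,58\rangle&\{63,69,92,98,161\}
\end{array}
\]
In the first row, the variables \(x_1,x_2\) of
Proposition~\ref{prop:relations} have degrees \(45\) and \(54\).  The three
relations detected there are
\[
45+45=28+28+34,\quad45+54=28+28+43,\quad54+54=34+37+37.
\]

\begin{thebibliography}{99}

\bibitem{BrPrime}
H.~Bresinsky, \emph{On prime ideals with generic zero \(x_i=t^{n_i}\)},
Proc. Amer. Math. Soc. \textbf{47} (1975).

\bibitem{Br75}
H.~Bresinsky, \emph{Symmetric semigroups of integers generated by 4 elements},
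Manuscripta Math. \textbf{17} (1975).

\bibitem{Br79}
H.~Bresinsky, \emph{Monomial Gorenstein ideals},
Manuscripta Math. \textbf{29} (1979).

\bibitem{Br88}
H.~Bresinsky, \emph{Binomial generating sets for monomial curves, with
applications in \(\mathbb A^4\)}, Rend. Sem. Mat. Univ. Politec. Torino
\textbf{46} (1988).

\bibitem{CM}
A.~Campillo and C.~Mariju\'an, \emph{Higher order relations for a numerical
semigroup}, S\'em. Th\'eor. Nombres Bordeaux \textbf{3} (1991).

\bibitem{Chomicz}
K.~Chomicz, \emph{The type and cardinality of minimal presentations of
numerical semigroups with embedding dimension four}, arXiv:2609.04000.

\bibitem{Eto}
K.~Eto, \emph{Almost Gorenstein monomial curves in affine four space},
J. Algebra \textbf{488} (2017).

\bibitem{EMMNSW}
K.~Eto, N.~Matsuoka, A.~Moscariello, T.~Numata, A.~Sammartano, and
K.~Watanabe, \emph{The structure of almost symmetric almost complete
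intersection numerical semigroups}, arXiv:2609.24880.

\bibitem{GW}
S.~Goto and K.~Watanabe, \emph{On graded rings, I},
J. Math. Soc. Japan \textbf{30} (1978).

\bibitem{HHS19}
J.~Herzog, T.~Hibi, and D.~I.~Stamate, \emph{The trace of the canonical
module}, Israel J. Math. \textbf{233} (2019); arXiv:1612.02723.

\bibitem{HHS21}
J.~Herzog, T.~Hibi, and D.~I.~Stamate, \emph{Canonical trace ideal and residue
for numerical semigroup rings}, Semigroup Forum \textbf{103} (2021);
arXiv:2008.01428.

\bibitem{HW}
J.~Herzog and K.~Watanabe, \emph{Almost symmetric numerical semigroups},
Semigroup Forum \textbf{98} (2019); arXiv:1807.00134.

\bibitem{Mo16}
A.~Moscariello, \emph{On the type of an almost Gorenstein monomial curve},
J. Algebra \textbf{456} (2016); arXiv:1507.05949.

\bibitem{Mo23}
A.~Moscariello, \emph{On the boundedness of the type of an almost Gorenstein
monomial curve in \(\mathbb A^5\)}, arXiv:2208.14100.

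\bibitem{MoSa}
A.~Moscariello and A.~Sammartano, \emph{Open problems on relations of
numerical semigroups}, arXiv:2406.00790, revised 2026.

\bibitem{MS21}
A.~Moscariello and F.~Strazzanti, \emph{Nearly Gorenstein vs almost Gorenstein
affine monomial curves}, Mediterr. J. Math. \textbf{18} (2021);
arXiv:2003.05391.

\bibitem{MS5}
A.~Moscariello and F.~Strazzanti, \emph{Nearly Gorenstein numerical semigroups
with five generators have bounded type}.

\bibitem{Stamate}
D.~I.~Stamate, \emph{Betti numbers for numerical semigroup rings}, in
Multigraded Algebra and Applications, Springer, 2018; arXiv:1801.00153.

\bibitem{Wat}
K.~Watanabe, \emph{Some examples of one dimensional Gorenstein domains},
Nagoya Math. J. \textbf{49} (1973).

\bibitem{Zhang}
Z.-L.~Zhang, \emph{Betti sequences of four-generated non-almost-symmetric
nearly Gorenstein numerical semigroup rings}, arXiv:2611.05788.

\end{thebibliography}

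\end{document}
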